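# Finite-time corner formation and unique continuation past singularities for an exponential crystal surface equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Liu, Lu and Marzuola constructed global weak solutions of $h_t=\Delta e^{-\Delta h}+1-e^{-\Delta h}$ on the circle, with $u=e^{-\Delta h}$ positive almost everywhere. We prove that positivity does fail. For an open set of smooth data, $u$ vanishes in finite time and $h_{xx}$ acquires a Dirac mass. The same holds for $h_t=\Delta e^{-\Delta h}$. Weak solutions are consequently not unique. We characterize the solution selected by the regularization, construct it in every dimension, identify its long-time limit, and prove that it always becomes smooth and positive if and only if $d\le3$. In one dimension we also improve its regularity and determine exactly which sets occur as its zero set.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $\gamma\ge0$. We study
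$$h_t=\Delta e^{-\Delta h}+\gamma(1-e^{-\Delta h}).\tag{1}$$
Put
$$A=\Delta^2-\gamma\Delta,\qquad a(v,\phi)=\int(\Delta v\,\Delta\phi+\gamma\nabla v\cdot\nabla\phi),\qquad E(v)=a(v,v).$$
For smooth solutions, $u=e^{-\Delta h}$ satisfies
$$u_t=-uAu.\tag{2}$$
We call $u_0\ge0$ *admissible* if $u_0$ and $\ln u_0$ are integrable.

### Previous results

Gao, Liu, Lu and Marzuola [GLLM] treat $d=\gamma=1$ and admissible $u_0\in H^2$. Along a subsequence of a Bernis–Friedman regularization [BF], they obtain a *weak solution* that is positive almost everywhere. A weak solution is a function $u\ge0$ in $L^\infty_tH^2_x$ with $u_t=-\mathbf 1_{\{u>0\}}uAu\in L^2_{t,x}$ and
$$E(u(T))+2\iint_{\{u>0,\ t<T\}}u(Au)^2\le E(u_0),\qquad \int u(T)+\int_0^TE(u)\le\int u_0 .$$
They also prove convergence to a constant, and remark that they cannot identify it.

For $\gamma=0$ and Neumann conditions, Liu–Xu [LX] and Gao–Liu–Lu [GLL] construct global solutions in higher dimensions, allowing $\Delta h$ a singular part. The solution of [GLL] is a convex gradient flow, and is unique as such. A stationary solution with a Dirac mass appears in [LX].

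Global solutions without singular part are known under smallness conditions. See [LS, GM, Am] for $\gamma=0$ and the appendix of [GLLM] for $\gamma=1$, all in the Wiener algebra, and Price–Xu [PX] for $\gamma=1$ and $d=2,3$.

To my knowledge, no proof was known that smooth data can produce a singularity. Numerical and formal evidence is given in [MW] and, for $u_t=-u^nu_{xxxx}$, in [Be]. On the other hand, the introduction of [PX] states that measures do not arise in one dimension. Finite-time rupture was recently proved in [TF] for a different equation, the thin-film equation $u_t+(u^nu_{xxx})_x=0$ with $0<n<1$.

### Results

For $\phi\in H^2(\mathbb T^d)$ define
$$R(\phi)=\int\Big(\phi\ln\frac{\phi}{u_0}-\phi+u_0\Big)\in[0,\infty]$$
if $\phi\ge0$, and $R(\phi)=\infty$ otherwise.

**Definition.** A *variational solution* with datum $u_0$ is a function $u\in L^2_{\rm loc}([0,\infty);H^2)$ such that, for a.e. $t$,
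$$u(t)\ \text{ minimizes }\ \phi\mapsto R(\phi)+a(U(t),\phi),\qquad U(t)=\int_0^tu(s)\,ds.$$
The definition on a bounded time interval is the same. The *defect* of $u$ is
$$\nu(t)=\ln u(t)-\ln u_0+AU(t).\tag{3}$$

If $u_0=e^{-\Delta h_0}$ and $h=h_0+\int_0^t(\Delta u+\gamma(1-u))$, then $\Delta h=-\ln u+\nu$. By the next theorem, $\nu$ is the singular part of $\Delta h$.

**Theorem 1.** Let $d\ge1$ and let $u_0$ be admissible. Put $u_*=\exp\int\ln u_0$ and $\Lambda=\int u_0-u_*$. There is exactly one variational solution, and the following hold.

**(a)** Equation (2) holds in distributions, and $u(t)\to u_0$ in $L^1$ as $t\downarrow0$. For every $t>0$, $\ln u(t)\in L^1$ and $\nu(t)$ is a nonnegative singular measure, with
$$\nu(t)(\mathbb T^d)=\int\ln u(t)-\int\ln u_0.\tag{4}$$

**(b)** For $0<s<t$, and also for $s=0$ if $u_0\in H^2$,
$$\int u(t)+\int_0^tE(u)=\int u_0,\qquad E(u(t))+8\int_s^t\|\partial_t\sqrt u\|_2^2\le E(u(s)).\tag{5}$$
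Moreover $E(u(t))\le\Lambda/t$, and $u(t)\to u_*$ in $H^2$ as $t\to\infty$.

**(c)** Let $d\le3$. Then $u$ is continuous for $t>0$ and smooth where it is positive. It is positive everywhere for
$$t>T_*:=c_d\Lambda/u_*^2,\qquad c_d=\sum_{k\in\mathbb Z^d\setminus\{0\}}\big(|2\pi k|^4+\gamma|2\pi k|^2\big)^{-1}.$$
For $t\ge T_*+1$ we have $\|u(t)-u_*\|_{H^2}\le Ce^{-\lambda u_*t}$ with $\lambda=16\pi^4+4\pi^2\gamma$. This is the rate of the linearized equation.

**(d)** For each $d\ge4$ there is a smooth admissible $u_0$ such that $\operatorname{ess\,inf}u(t)=0$ for all $t$.

A nonempty closed set $Z\subset\mathbb T$ is a *Beurling–Carleson set* if $\ln\operatorname{dist}(\cdot,Z)\in L^1$.

**Theorem 2.** Let $d=1$, and let $u$ be the variational solution with admissible datum $u_0\in H^2$.

**(a)** $u$ is a weak solution, and the whole regularized family (10) of [GLLM] converges to $u$ locally uniformly.

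**(b)** $u_{xx}\in L^3(0,\infty;L^\infty(\mathbb T))$.

**(c)** For every $t$, the zero set of $u(t)$ is empty or a Beurling–Carleson set. Conversely, for every such set $Z$ and every $T>0$, some admissible $u_0\in H^2$ gives $\{u(t)=0\}=Z$ for all $t\in[0,T]$. In particular, the space-time zero set can have Hausdorff dimension $2$.

Our main result concerns data near
$$f(x)=\sin^2\pi x+|\sin\pi x|^3 .$$

**Theorem 3.** Let $d=1$. There is $\tau=\tau(\gamma)>0$ such that for every $t_0\in(0,\tau)$ there is $\eta_0>0$ with the following property. Let $u$ be the variational solution with an admissible datum satisfying
$$\|u_0-f\|_{H^2}+\|\ln u_0-\ln f\|_{L^1}<\eta_0.\tag{6}$$

**(a)** For a set of $t\in(0,t_0)$ of positive measure, $u(t)$ has exactly one zero, and $\nu(t)$ is a nonzero Dirac mass there.

**(b)** If $u_0$ is even, then for every $t\in[t_0,\tau]$,
$$f/2\le u(t)\le2f,\qquad \nu(t)=m(t)\delta_0,\qquad m(t)\ge3\pi^3t.$$

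For small $\epsilon>0$, condition (6) holds for the even, positive, real-analytic function
$$u_0=\sigma^2+\sigma^3,\qquad \sigma=(\sin^2\pi x+\epsilon^2)^{1/2}.$$
A Dirac mass in $h_{xx}$ is a corner of the surface.

**Corollary 4.** For every $\gamma\ge0$ there is a nonempty open set of $h_0\in C^\infty(\mathbb T)$ for which the classical solution of (1) satisfies $\max h_{xx}\to+\infty$ in finite time. Hence global regularity fails in every dimension. For each such $h_0$, the datum $e^{-h_0''}$ has two weak solutions that converge to different constants.

The existence and uniqueness in Theorem 1 come from a dual form of the gradient-flow idea of [GLL]. The main new tool is Lemma 7, which controls $u_{xx}$ pointwise by the degenerate dissipation.

The proof of Theorem 3 runs as follows. The solution starting from $f$ has a growing defect. A nearby solution could avoid a defect only by becoming extremely small on a short interval. Lemma 7 excludes this by forcing uniform convexity near the minimum.

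## 2. Proof of Theorem 1

The functional $R$ is strictly convex on its domain and lower semicontinuous. It is finite on bounded nonnegative functions in $H^2$, and
$$R(\phi)\ge\|\sqrt\phi-\sqrt{u_0}\|_2^2.\tag{7}$$
If $R(u)<\infty$ and $\phi\in H^2$ satisfies $0\le\phi\le2u$, then $R(\phi)<\infty$.

**Lemma 5.** Let $U\in H^2$ and let $u$ minimize $R+a(U,\cdot)$. Write $\langle\nu,\phi\rangle=\int\phi\ln(u/u_0)+a(U,\phi)$.

1. $\ln u\in L^1$, and $0\le\langle\nu,\phi\rangle<\infty$ whenever $R(\phi)<\infty$. If $\phi\in H^2$ and $0\le\phi\le u$, then $\langle\nu,\phi\rangle=0$.
2. The distribution $\nu$ is a nonnegative singular measure.
3. Two such pairs satisfy $a(U_1-U_2,u_1-u_2)+4\|\sqrt{u_1}-\sqrt{u_2}\|_2^2\le0$.

If $d\le3$, a nonnegative $u\in H^2$ is the minimizer if and only if $\ln u\in L^1$ and $\nu$ is a nonnegative measure supported in $\{u=0\}$.

*Proof.* Let $R(\phi)<\infty$. The difference quotients of the integrand of $R$ along $u+s(\phi-u)$ decrease as $s\downarrow0$. By minimality and monotone convergence, $(\phi-u)\ln(u/u_0)\in L^1$ and $\langle\nu,\phi-u\rangle\ge0$. The choices $\phi=0$ and $\phi=2u$ give $\langle\nu,u\rangle=0$, and $\phi=1$ gives $\ln u\in L^1$. If $0\le\phi\le u$, the nonnegative numbers $\langle\nu,\phi\rangle$ and $\langle\nu,u-\phi\rangle$ sum to zero. This proves 1.

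By 1, $\langle\nu_1-\nu_2,u_1-u_2\rangle\le0$. Since $(p-q)\ln(p/q)\ge4(\sqrt p-\sqrt q)^2$, this gives 3.

By 1, $\nu$ is a nonnegative measure. To see that it is singular we use Maz'ya's truncation argument. For smooth $v\ge0$, integration by parts gives
$$\int\frac{|\nabla v|^4}{(1+v)^2}=\int\frac{\operatorname{div}(|\nabla v|^2\nabla v)}{1+v},\qquad\text{hence}\qquad \int\frac{|\nabla v|^4}{(1+v)^2}\le C\|D^2v\|_2^2 .$$
By approximation, $\psi=u/(1+u)\in H^2$. Its mollifications $\psi_k$ are bounded by $1$, so $\int\psi_k\,d\nu\to\langle\nu,\psi\rangle=0$. Since $\psi>0$ a.e., Fatou's lemma shows that the absolutely continuous part of $\nu$ vanishes.

If $d\le3$, then $u$ is continuous, and 1 gives the support condition. Conversely, under the stated conditions, convexity gives for every $\phi\ge0$ in $H^2$
$$R(\phi)-R(u)+a(U,\phi-u)\ge\int(\phi-u)\,d\nu\ge0.\qquad\square$$

**Uniqueness.** For two solutions, Lemma 5 gives
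$$\tfrac12\tfrac{d}{dt}E(U_1-U_2)+4\|\sqrt{u_1}-\sqrt{u_2}\|_2^2\le0.\tag{8}$$
Hence $u_1=u_2$ on any common time interval $[0,T]$.

**Existence.** Let $V$ be the mean-zero subspace of $H^2$, with inner product $a$. For $\xi,W\in V$ put
$$\bar R(\xi)=\min_{c\in\mathbb R}R(\xi+c),\qquad \Phi(W)=\sup_{\xi\in V}\{-a(W,\xi)-\bar R(\xi)\}.$$
By (7), the minimum is attained and $\bar R$ is proper, convex and lower semicontinuous. Truncating and then mollifying $u_0$ shows that $\inf R=0$, so $\Phi(0)=0$. By Fenchel–Moreau duality,
$$\inf\Phi=-\bar R(0)=-\Lambda.$$

We apply the theory of convex gradient flows [Br, Theorems 3.1, 3.2, 3.6]. It gives $W\in H^1_{\rm loc}([0,\infty);V)$ with $W(0)=0$ such that:

- the right derivative $\xi(t)$ exists and lies in $-\partial\Phi(W(t))$ for every $t>0$, and also at $t=0$ if $\partial\Phi(0)\ne\emptyset$;
- $E(\xi(t))$ is nonincreasing, and $\Phi(W(t))=-\int_0^tE(\xi)$.

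Integrating the subgradient inequality gives $\Phi(W(t))\le\Phi(z)+E(z)/(2t)$ for all $z\in V$. Thus $\Phi(W(t))\downarrow-\Lambda$.

By duality, $\xi(t)$ minimizes $\bar R+a(W(t),\cdot)$. So there is $c(t)$ such that $u(t)=\xi(t)+c(t)$ minimizes $R+a(W(t),\cdot)$. The identity $\langle\nu,u\rangle=0$ yields
$$\Phi(W(t))=-a(W(t),u(t))-R(u(t))=\int u(t)-\int u_0.\tag{9}$$
In particular $c$ is continuous. Since $U-W$ is constant in space, $u$ is a variational solution, and it is a minimizer for every $t>0$. If $u_0\in H^2$, then $u_0$ minimizes $R$. In that case $\partial\Phi(0)\neq\emptyset$ and $u(0)=u_0$.

**Part (b).** The identity in (5) follows from (9), as does $\int u(t)\downarrow u_*$. Also $tE(u(t))\le\int_0^tE(u)\le\Lambda$, so $u(t)\to u_*$ in $H^2$.

Inequality (8) also holds for the pairs $(U,u)(t+k)$ and $(U,u)(t)$. Integrate it over $(s,t)$, divide by $k^2$ and let $k\downarrow0$. This gives the inequality in (5).

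**Part (a).** The assertions about $\nu$ follow from Lemma 5, and (4) is (3) tested with $1$. Next,
$$R(u(t))=-\Phi(W(t))-a(W(t),\xi(t))\le2\int_0^tE(u).$$
This tends to $0$ as $t\downarrow0$, so $u(t)\to u_0$ in $L^1$ by (7).

For smooth $0\le\zeta\le1$, Lemma 5 and $\ln x\le x-1$ give
$$0\le\langle\nu(s)-\nu(t),\zeta u(t)\rangle\le\int\zeta\,(u(s)-u(t))+a\big(U(s)-U(t),\zeta u(t)\big).$$
By (5), $u$ is locally in $W^{1,1}$ in time with values in $L^1$. Divide by $s-t$ and let $s\to t$ from both sides. For a.e. $t$ we obtain $\int\zeta u_t=-a(u,\zeta u)$, which is (2).

**Part (c).** Locally in $t>0$ we have $u\in L^\infty H^2\cap H^1L^2$, so $u$ is Hölder continuous. On $\{u>0\}$ the defect vanishes, and (3) gives $Au=-u_t/u\in L^2_{\rm loc}$. There $u$ is a strong solution of a parabolic equation with positive Hölder coefficient. Interior $L^p$ and Schauder estimates make it smooth.

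Fourier series give $\|v-\int v\|_\infty^2\le c_dE(v)$. Therefore
$$\min u(t)\ge u_*-\sqrt{c_dE(u(t))}>0\qquad(t>T_*).$$
For these times, $\|Au\|_2^2\ge\lambda E(u)$ yields
$$E'=-2\int u(Au)^2\le-2\lambda\big(u_*-\sqrt{c_dE}\big)E.$$
So $E$ decays exponentially, and $\sqrt E$ is integrable at infinity. The same inequality then gives $E\le Ce^{-2\lambda u_*t}$. Finally, $\int u(t)-u_*=\int_t^\infty E$.

**Part (d).** Take $u_0$ smooth, positive away from $0$, and equal to $\exp(-|x|^{-d}|\ln|x||^{-5/4})$ near $0$. It is admissible.

Suppose $u(t)\ge c>0$. Lemma 5 with $\phi=c$ gives $\nu(t)=0$. Since $\ln u(t)\in L^2$, (3) gives $\ln u_0\in H^{-2}$. For $d\ge4$ there is a nonnegative $\phi\in H^2$, supported near $0$, which equals $|\ln|x||^{1/4}$ in a smaller neighbourhood. Mollifying $\phi$ and using Fatou's lemma gives $\int\phi|\ln u_0|<\infty$. But this integral diverges. $\square$

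## 3. Stability and a curvature estimate

From now on $d=1$.

**Lemma 6.** Let $u$ be the variational solution with admissible datum $u_0\in H^2$. Let $w_n\to\ln u_0$ in $L^1$. Let $v_n\ge0$ be bounded in $L^\infty(0,T;H^2)\cap H^1(0,T;L^2)$, and put $V_n=\int_0^tv_n$. Suppose that for every $t$ we have $\ln v_n(t)\in L^1$, that
$$\nu_n(t):=\ln v_n(t)-w_n+AV_n(t)$$
is a nonnegative measure, and that $\int v_n(t)\,d\nu_n(t)\to0$. Then $v_n\to u$ uniformly on $[0,T]\times\mathbb T$, and $\limsup_n\nu_n(t)(\mathbb T)\le\nu(t)(\mathbb T)$ for every $t$.

*Proof.* By Arzelà–Ascoli it suffices to identify any uniform subsequential limit $v$. Put $V_\infty=\int_0^tv$ and fix $t$.

The measures $\ln v_n-\nu_n$ are bounded above by a fixed multiple of Lebesgue measure, and their total masses are $\int w_n$. So they are bounded in total variation, and hence so are the $AV_n$. It follows that $a(V_n,v_n-v)\to0$, and thus $a(V_n,v_n)\to a(V_\infty,v)$.

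For $0\le\phi\in H^2$, convexity gives
$$\int(\phi\ln\phi-\phi)-\int(v_n\ln v_n-v_n)\ge\int(\phi-v_n)w_n-a(V_n,\phi-v_n)-\int v_n\,d\nu_n.$$
In the limit, $v(t)$ minimizes $R+a(V_\infty(t),\cdot)$. By uniqueness, $v=u$. The last claim follows from $\nu_n(t)(\mathbb T)=\int(\ln v_n(t)-w_n)$, Fatou's lemma and (4). $\square$

The next lemma plays a role similar to that of Bernis's inequalities [Bs] for the thin-film equation.

**Lemma 7.** For positive $v\in H^4(\mathbb T)$ and an interval $I$, put
$$K=\|v''\|_\infty,\qquad S(I)=\int_I\sqrt v\,|v''''|,\qquad Q=\tfrac12(v'')^2-v'v'''.$$

**(a)** $\operatorname{osc}_IQ\le\sqrt{2K}\,S(I)$.

**(b)** $K^3\le15\|v''\|_2^3+32\,S(\mathbb T)^2$.

**(c)** Suppose $v''\ge0$ at both endpoints of $I$. If $x_1\in I$, $v'''(x_1)=0$ and $v''(x_1)=-\kappa<0$, then $\kappa^2\le4\sqrt{2K}\,S(I)$.

*Proof.* Since $0\le v(x)+sv'(x)+Ks^2/2$ for all real $s$, we have the classical inequality $(v')^2\le2Kv$. As $Q'=-v'v''''$, part (a) follows.

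At a maximum of $|v''|$ we have $v'''=0$, so $Q=K^2/2$ there. Also $\int Q=\frac32\|v''\|_2^2$. Thus (a) gives
$$K^2\le3\|v''\|_2^2+2\sqrt{2K}\,S(\mathbb T).$$
One of the two terms is at least $K^2/2$, which gives (b).

For (c), reflect if necessary so that $v'(x_1)\le0$. Let $x_2=x_1+\ell\in I$ be the first point to the right of $x_1$ where $v''=-\kappa/2$. On $[x_1,x_2]$ the function $v$ decreases, and $v'(x_2)\le-\kappa\ell/2$. So on this interval
$$v\ge v(x_2)\ge\frac{v'(x_2)^2}{2K}\ge\frac{\kappa^2\ell^2}{8K}.$$
Taylor's formula for $v''$ now gives
$$\frac\kappa2=\int_{x_1}^{x_2}(x_2-x)\,v''''\,dx\le\ell\cdot\frac{\sqrt{8K}}{\kappa\ell}\,S(I).\qquad\square$$

## 4. Proof of Theorem 2

The regularization in [GLLM] is
$$\partial_tu_\varepsilon=-\frac{u_\varepsilon}{1+\mu_\varepsilon}Au_\varepsilon,\qquad\mu_\varepsilon=\Big(\frac{\varepsilon}{u_\varepsilon}\Big)^\alpha,\qquad u_\varepsilon(0)=u_0+\varepsilon,\tag{10}$$
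with $0<\alpha<1$ and $0<\varepsilon\le1$. We recall its estimates. Positive solutions satisfy
$$\frac d{dt}E(u_\varepsilon)=-2\int\frac{u_\varepsilon(Au_\varepsilon)^2}{1+\mu_\varepsilon},\qquad \frac d{dt}\int\Big(u_\varepsilon+\frac{\varepsilon^\alpha u_\varepsilon^{1-\alpha}}{1-\alpha}\Big)=-E(u_\varepsilon),$$
$$\partial_t(\ln u_\varepsilon-\mu_\varepsilon/\alpha)=-Au_\varepsilon .$$
Hence the quantities
$$\sup_t\|u_\varepsilon\|_{H^2},\qquad \int_0^\infty E(u_\varepsilon),\qquad\int_0^\infty\|\partial_tu_\varepsilon\|_2^2,\qquad\sup_t\int\mu_\varepsilon$$
are bounded in terms of $\alpha$, $\gamma$, $\|u_0\|_{H^2}$ and $\|\ln u_0\|_1$.

Near a minimum point $x_*$ we have $u_\varepsilon\le\min u_\varepsilon+C|x-x_*|^{3/2}$. If $\alpha>2/3$, the bound on $\int\mu_\varepsilon$ therefore keeps $u_\varepsilon$ above a positive constant depending on $\varepsilon$. The local solution given by standard parabolic theory is then global, positive and smooth for $t>0$.

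The proof of (a) applies to positive solutions of (10) for any $\alpha\in(0,1)$. Everywhere else we fix $\alpha=3/4$.

**Part (a).** On $\{u>0\}$ we have $4|\partial_t\sqrt u|^2=u(Au)^2$. So $u$ is a weak solution by Theorem 1. For the convergence, apply Lemma 6 with $\nu_\varepsilon=\mu_\varepsilon/\alpha$ and $w_\varepsilon=\ln(u_0+\varepsilon)-\mu_\varepsilon(0)/\alpha$. Here $w_\varepsilon\to\ln u_0$ in $L^1$ by dominated convergence, and $\int u_\varepsilon\mu_\varepsilon\le C\varepsilon^\alpha$. The lemma also gives
$$\limsup_{\varepsilon\to0}\int\mu_\varepsilon(t)\le\nu(t)(\mathbb T).\tag{11}$$

**Part (b).** Put
$$D_\varepsilon(t)=\int\frac{u_\varepsilon}{1+\mu_\varepsilon}(\partial_x^4u_\varepsilon)^2.$$
Since $\partial_x^4=A+\gamma\partial_x^2$,
$$\int_0^sD_\varepsilon\le E(u_0)-E(u_\varepsilon(s))+C\int_0^sE(u_\varepsilon).\tag{12}$$
For $v=u_\varepsilon(t)$, Cauchy–Schwarz gives $S(\mathbb T)^2\le D_\varepsilon\int(1+\mu_\varepsilon)$. Lemma 7(b) then yields
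$$\|\partial_x^2u_\varepsilon\|_\infty^3\le C\big(E(u_\varepsilon)+D_\varepsilon\big).$$
Integrate in time, and use weak-$*$ lower semicontinuity and Fatou's lemma.

**Part (c).** If $Z=\{u(t)=0\}$ is nonempty, then $u(t)\le C\operatorname{dist}(\cdot,Z)$. Since $\ln u(t)\in L^1$, $Z$ is a Beurling–Carleson set.

Conversely, let $Z$ be such a set. On each component $(p,q)$ of its complement put
$$\rho=\frac{(x-p)(q-x)}{q-p},\qquad y=\ln\frac{x-p}{q-x}\in\mathbb R.$$
Then $\frac12\operatorname{dist}(\cdot,Z)\le\rho\le\operatorname{dist}(\cdot,Z)$, and
$$\rho=\frac{q-p}{4\cosh^2(y/2)},\qquad \partial_x(\rho^kv)=\rho^{k-1}\big(\partial_y-k\tanh(y/2)\big)v.$$
Hence $A(\rho^4v)=Pv$, where $P=\partial_y^4+\sum_{j<4}b_j(y)\partial_y^j$. The $b_j$ and each of their derivatives are bounded independently of the component.

The problem $v_t=-vPv$, $v(0)=1$, on $\mathbb R$ is uniformly parabolic near $v=1$. The standard local theory, by Schauder estimates and contraction [Lu, Chapter 8], gives a solution on a time interval $[0,T_1]$. It satisfies $1/2\le v\le2$ and $|\partial_y^jv|\le C$ for $j\le4$. Both $T_1$ and $C$ depend only on the bounds for the coefficients.

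Set $u=\rho^4v$ off $Z$ and $u=0$ on $Z$. Since $|\partial_x^ju|\le C\rho^{4-j}$ for $j\le4$, $u(t)$ is bounded in $W^{4,\infty}(\mathbb T)$. The datum $\rho^4$ is admissible, and $\partial_t\ln u=-Au$ almost everywhere. Thus $\nu=0$, and $u$ is the variational solution by Lemma 5. The scaling
$$u(t,x)\mapsto b\,u(bt,x),\qquad b>0,\tag{13}$$
preserves variational solutions and turns $T_1$ into any prescribed $T$.

Finally, consider the symmetric Cantor set whose $n$th generation consists of $2^n$ intervals of length $2^{-n}(n+1)^{-2}$. It is null and has Hausdorff dimension $1$. Its gaps $J$ satisfy $\sum|J|\ln(1/|J|)\le C\sum n^{-2}$, so it is a Beurling–Carleson set. $\square$

## 5. Formation of a corner

### 5.1. Rigidity near $f$

Note that $f\in C^{2,1}(\mathbb T)\cap C^\infty[0,1]$ and $f''(0)=2\pi^2$.

**Lemma 8.** Given $B,\theta>0$, there is $\eta>0$ with the following property. If $v\in H^4(\mathbb T)$ is positive, $\mu\ge0$, and
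$$\|v\|_{H^2}\le B,\qquad\int\frac{v\,(v'''')^2}{1+\mu}\le B,\qquad\|v-f\|_\infty\le\eta,\qquad\int\mu\le\eta,$$
then $\|v''-f''\|_\infty\le\theta$.

*Proof.* Let $(v_n,\mu_n)$ satisfy the hypotheses with $\eta_n\to0$. We must show that $v_n''\to f''$ uniformly. By Cauchy–Schwarz,
$$S_n(I)^2\le B(|I|+\eta_n).\tag{14}$$
By Lemma 7(b), $K_n$ is bounded. On compact subsets of $(0,1)$, $v_n$ is bounded below. There (14) and interpolation show that $v_n'''$ is bounded and asymptotically equicontinuous. Hence $v_n\to f$ in $C^3_{\rm loc}(0,1)$.

Fix a small $r>0$, let $I=[-r,r]$, and take $n$ large. The constants below do not depend on $r$. We have
$$v_n''(\pm r)=2\pi^2+O(r),\qquad Q_n(r)=\tfrac12(2\pi^2)^2+O(r).$$
By Lemma 7(a) and (14), $Q_n=\frac12(2\pi^2)^2+O(\sqrt r)$ throughout $I$.

At an interior extremum of $v_n''$ in $I$ we have $v_n'''=0$, and so $|v_n''|=2\pi^2+O(\sqrt r)$. For small $r$, Lemma 7(c) excludes the negative sign. Thus both the maximum and the minimum of $v_n''$ on $I$ are $2\pi^2+O(\sqrt r)$. Therefore $\limsup_n\|v_n''-f''\|_\infty\le C\sqrt r$. Let $r\to0$. $\square$

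### 5.2. Solutions clamped at the origin

Let $X=L^2((0,1),dx/f)$. The form $a$ on $H_0^2(0,1)\subset X$ is densely defined, closed and coercive. It defines the positive self-adjoint operator $Lv=fAv$, with domain
$$Y=\{v\in H_0^2(0,1):\sqrt f\,Av\in L^2(0,1)\},\qquad\|v\|_Y=\|Lv\|_X.$$
We regard elements of $H^2_0(0,1)$ as functions in $H^2(\mathbb T)$. Write $\|v\|_*=\|v/f\|_\infty$.

For $v\in Y$ we have $\|v\|_{H^2}^2\le C\|v\|_X\|v\|_Y$. Hardy's inequality says that $\int_0^{1/2}\phi^2\le4\int_0^{1/2}x^2(\phi')^2$ if $\phi(1/2)=0$. Apply it to $v'''-v'''(1/2)$ on each half of $(0,1)$, and bound $v'''(1/2)$ by interior interpolation. This gives $\|v\|_{H^3(0,1)}\le C\|v\|_Y$. Consequently
$$\|v\|_*\le C\|v''\|_\infty\le C\|v\|_{H^2}^{1/2}\|v\|_{H^3(0,1)}^{1/2}\le C\|v\|_X^{1/4}\|v\|_Y^{3/4}.\tag{15}$$

For $T\le1$ let
$$\mathbb E_T=\{r\in W^{1,8}(0,T;X)\cap L^8(0,T;Y):r(0)=0\},$$
with norm $\|r_t\|_{L^8X}+\|r\|_{L^8Y}$. By maximal $L^p$ regularity in Hilbert spaces [dS], $\partial_t+L:\mathbb E_T\to L^8(0,T;X)$ is an isomorphism. Its inverse has norm at most some $C_0\ge1$ independent of $T$.

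Elements of $\mathbb E_T$ are continuous in time for $\|\cdot\|_*$, and
$$\sup_{t\le T}\|r(t)\|_*\le CT^{1/8}\|r\|_{\mathbb E_T}.\tag{16}$$
To see this, let $\|r\|_{\mathbb E_T}=1$ and extend $r$ by zero to negative times. Let $r_j(t)$ be its mean over $(t-2^{-j}T,t)$. Then
$$\|r_j(t)\|_Y\le(2^{-j}T)^{-1/8},\qquad\|r_j(t)-r(t)\|_X\le(2^{-j}T)^{7/8},\qquad \|r(t)\|_X\le T^{7/8}.$$
By (15), the series $r=r_0+\sum_{j\ge0}(r_{j+1}-r_j)$ converges uniformly in $\|\cdot\|_*$, with terms bounded by $C(2^{-j}T)^{1/8}$.

Put $\beta=1/(8C_0)$.

**Lemma 9.** For each $B'$ there is $T(B')\in(0,1]$ with the following property. Let $f_1\in Y$ be even, with $\|f_1\|_Y\le B'$ and $\|f_1-f\|_*\le\beta$. Then there is an even $z\in f_1+\mathbb E_{T(B')}$ with $z_t=-zAz$ on $(0,1)$ and $\|z(t)-f\|_*\le2\beta\le\frac14$. On $\mathbb T$ it satisfies
$$\ln z(t)-\ln f_1+A\int_0^tz=\Big(\int\ln\frac{z(t)}{f_1}\Big)\delta_0.\tag{17}$$

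*Proof.* We use the usual quasilinear contraction argument [CL]. With $z=f_1+v$, the equation reads
$$v_t+Lv=N(v):=-Lf_1-\frac{f_1-f+v}{f}\,L(f_1+v).$$
For small $T$ and $v$ in the unit ball of $\mathbb E_T$, (16) gives $\|f_1-f+v\|_*\le2\beta$. On this ball $\|N(v)\|_{L^8X}\le2\beta+2B'T^{1/8}$, and $N$ has Lipschitz constant at most $2\beta+C(1+B')T^{1/8}$. So $(\partial_t+L)^{-1}N$ is a contraction of the ball for small $T=T(B')$. Its fixed point is even by uniqueness.

The left side of (17) vanishes on $(0,1)$ and belongs to $H^{-2}(\mathbb T)$. It is therefore a combination of $\delta_0$ and $\delta_0'$. Evenness excludes $\delta_0'$, and testing with $1$ gives the coefficient. $\square$

**Lemma 10.** Let $u^f$ be the variational solution with datum $f$. There is $\tau_0>0$ such that, for $t\le\tau_0$,
$$u^f(t)\in H^2_0(0,1),\qquad \|u^f(t)-f\|_*\le\min(Ct,\tfrac14),$$
and the defect is $m^f(t)\delta_0$ with $6\pi^3t\le m^f(t)\le18\pi^3t$.

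*Proof.* Let $g\in C^\infty[0,1]$ be $Af$ computed on $(0,1)$. Then $Lf=fg\in Y$, and
$$\int_0^1g=f'''(1-)-f'''(0+)=-12\pi^3.$$
Let $z$ be given by Lemma 9 with $f_1=f$, and write $z=f-tfg+r$. Then
$$r_t+Lr=-(z/f-1)Lr-(z/f-1)fg+t\,(z/f)L(fg).$$
In the first term use $|z/f-1|\le2\beta$. In the second use $|z/f-1|\le Ct+\|r\|_*$. By (16), for all small $T$,
$$\|r\|_{\mathbb E_T}\le\big(\tfrac14+CT^{1/4}\big)\|r\|_{\mathbb E_T}+CT^{9/8}.$$
Hence $\|r\|_{\mathbb E_T}\le CT^{9/8}$, and $\|r(t)\|_*\le Ct^{5/4}$ by (16). It follows that
$$\int\ln(z(t)/f)=12\pi^3t+O(t^{5/4}).$$
This is positive for small $t>0$. By (17) and Lemma 5, $z$ is a variational solution on a short interval, so $z=u^f$ there. $\square$

### 5.3. Proof of Theorem 3

Fix $t_0>0$. Let $u_0^n$ be admissible, with $u_0^n\to f$ in $H^2$ and $\ln u_0^n\to\ln f$ in $L^1$. It suffices to prove the conclusions for the corresponding solutions $u^n$ when $n$ is large, with $\tau$ depending only on $\gamma$.

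Write $m^n(t)=\nu^n(t)(\mathbb T)$. By (5) and Lemma 6,
$$u^n\to u^f\quad\text{uniformly on }[0,\tau_0]\times\mathbb T.\tag{18}$$
Since $u^f\ge f/2$, (4) and (18) give
$$m^n(t)\le m^f(t)+o(1)\quad\text{uniformly for }t\le\tau_0.\tag{19}$$
The main task is to prove the reverse inequality.

**Step 1: times of bounded dissipation.** Let $u^n_\varepsilon$ solve (10) for the datum $u^n_0$, and put $D^n(t)=\liminf_{k\to\infty}D^n_{1/k}(t)$. By (12), Fatou's lemma and weak lower semicontinuity of $E$,
$$\int_0^sD^n\le E(u^n_0)-E(u^n(s))+Cs.$$
For $s\le\tau_0$, convexity of $E$ and Lemma 10 give
$$E(f)-E(u^f(s))\le2a\big(f,f-u^f(s)\big)=2\int_0^1g\,\big(f-u^f(s)\big)\le Cs.$$
Using lower semicontinuity again, we get $\limsup_n\int_0^sD^n\le Cs$, where $C$ depends only on $\gamma$.

Hence there is $B=B(\gamma)$ with the following property. For each $s\in(0,\tau_0]$ and all large $n$, the set
$$G_n=\{t\in[s/2,s]:D^n(t)<B\}$$
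has measure at least $s/4$. Enlarge $B$ so that also $\|u^n_\varepsilon(t)\|_{H^2}\le B$ for all $t$, all $\varepsilon\le1$ and all large $n$.

**Step 2: convexity at these times.** We make the following choices, in order.

- Choose $r_0\in(0,1/2)$ such that $f''\ge\frac32\pi^2$ on $[-r_0,r_0]$.
- Choose $\theta\in(0,\pi^2/2]$ such that $v\in H_0^2(0,1)$ and $\|v''\|_\infty\le\theta$ imply $\|v\|_*\le\beta$.
- Take $\eta$ from Lemma 8, decreased so that $f\ge2\eta$ outside $(-r_0,r_0)$.
- Fix $0<s<\min(t_0,\tau_0)$ such that $\|u^f(t)-f\|_\infty+m^f(t)<\eta/2$ for $t\le s$.

Let $n$ be large and $t\in G_n$. By (18) and (19), $\|u^n(t)-f\|_\infty<\eta$ and $m^n(t)<\eta$. By Theorem 2(a) and (11), Lemma 8 applies to $u^n_\varepsilon(t)$ along a sequence $\varepsilon\to0$ on which $D_\varepsilon^n(t)<B$. Passing to the limit gives
$$\|u^n_{xx}(t)-f''\|_\infty\le\theta.\tag{20}$$
So $u^n_{xx}(t)\ge\pi^2$ on $[-r_0,r_0]$, and $u^n(t)\ge f/2$ elsewhere. If $x_0$ minimizes $u^n(t)$ on $[-r_0,r_0]$, then
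$$u^n(t,x)\ge c\operatorname{dist}(x,x_0)^2\qquad(x\in\mathbb T),\tag{21}$$
with $c>0$ independent of $n$ and $t$.

**Step 3: proof of (a).** By (21), the functions $\ln u^n(t)-\ln u^f(t)$, for $t\in G_n$, are uniformly bounded in $L^2$. By (18), they tend to zero uniformly away from $x=0$. So they tend to zero in $L^1$, uniformly in $t\in G_n$. By (4),
$$m^n(t)=m^f(t)+o(1)\ge3\pi^3s+o(1)>0\qquad(t\in G_n).$$
Thus $\nu^n(t)\ne0$. It is supported in the zero set of $u^n(t)$, which by (21) is contained in $\{x_0\}$. This proves (a).

**Step 4: proof of (b).** Suppose $u_0^n$ is even. Then $u^n$ is even by uniqueness. Pick $t_1\in G_n$ and put $f_1=u^n(t_1)$. Its unique zero lies in $[-r_0,r_0]$, so it is $0$. Hence $f_1\in H^2_0(0,1)$, and (20) gives $\|f_1-f\|_*\le\beta$.

Since $D^n(t_1)<B$, weak lower semicontinuity on compact subsets of $(0,1)$ gives $\int_0^1f_1(f_1'''')^2\le B$. Thus $f_1\in Y$, with $\|f_1\|_Y\le B'$ for some $B'=B'(\gamma)$. Define
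$$\tau=\min(\tau_0,T(B')).$$
This depends only on $\gamma$. Assume $t_0<\tau$.

Let $z$ be given by Lemma 9. Define $\hat u=u^n$ on $[0,t_1]$ and $\hat u(t)=z(t-t_1)$ on $[t_1,\tau]$. By (17), for $t\ge t_1$ the expression (3) for $\hat u$ equals $\hat m(t)\delta_0$, where
$$\hat m(t)=\int\ln\hat u(t)-\int\ln u_0^n.$$
This function is continuous on $[t_1,\tau]$, and $\hat m(t_1)>0$.

Let $[t_1,t_2]\subset[t_1,\tau]$ be the maximal interval on which $\hat m\ge0$. By Lemma 5 and uniqueness, $\hat u=u^n$ on $[0,t_2]$. On $[t_1,t_2]$, both $u^n$ and $u^f$ lie between $f/2$ and $2f$. So (18) and dominated convergence give $\hat m=m^f+o(1)$ there, uniformly in $t$, $t_1$ and $t_2$.

Since $t_1\ge s/2$, for large $n$ we have $\hat m(t)\ge3\pi^3t$ on $[t_1,t_2]$. By continuity, $t_2=\tau$. This proves (b). $\square$

### 5.4. Proof of Corollary 4

Take a smooth positive $u_0$ satisfying (6), and put $b=\exp(-\int\ln u_0)$. Then $bu_0=e^{-h_0''}$ for some smooth periodic $h_0$. With $b$ fixed, the set of $h_0$ for which $b^{-1}e^{-h_0''}$ satisfies (6) is therefore nonempty and open.

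For such $h_0$, let $u$ be the variational solution with datum $e^{-h_0''}$. It is continuous. By Theorem 3 and the scaling (13), it has a first vanishing time $T_s\in(0,\infty)$. Before $T_s$ it gives a classical solution of (1). Every classical solution is variational by Lemma 5, so this is the only one. It satisfies
$$\max h_{xx}=-\ln\min u\to+\infty\qquad\text{as }t\uparrow T_s.$$
Regarded as a function of $x_1$, it is also the unique classical solution on $\mathbb T^d$.

Finally, choose $t_1$ with $\nu(t_1)\neq0$. Follow $u$ up to time $t_1$, and then continue with the variational solution whose *initial datum* is $u(t_1)$. The energy inequalities add, so the result is a weak solution. By Theorem 1(b) and (4), it converges to
$$\exp\int\ln u(t_1)=u_*\,e^{\nu(t_1)(\mathbb T)}>u_*,$$
whereas $u$ converges to $u_*$. $\square$
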